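\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{ssec}{}[section]
\theoremstyle{plain}
\newtheorem{theo}[ssec]{Theorem}
\newtheorem{prop}[ssec]{Proposition}
\newtheorem{lemma}[ssec]{Lemma}

\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\ring}[3]{\draw[very thick] (#1,0)--(#2,0);
  \fill (#1,0) circle (2pt); \node[above] at (#1,0) {$#3$};}
\newcommand{\bunch}[1]{\draw[double,double distance=1.5pt] (0,-1.1)
  .. controls (0,-.7) and (#1,-.6) .. (#1,0)
  .. controls (#1,.6) and (0,.7) .. (0,1.1); \node at (0,0) {$s$};}

\title{HKR--type invariants of 4--thickenings\\ as invariants of ribbon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

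\begin{document}
\maketitle

\begin{abstract}
Bobtcheva and Messia proved that a finite dimensional unimodular ribbon Hopf algebra, with a suitable class in a quotient of its center, determines an HKR (Hennings--Kauffman--Radford) type invariant of 4--thickenings under 2--deformations. We give a short proof of this theorem in its full generality. The trace function which colors the 2--handles is realized as the character of a module in a category of decorated 1--dimensional cobordisms. The HKR evaluation of a Kirby link then becomes the ordinary Reshetikhin--Turaev evaluation of a ribbon graph, and each of the three conditions on the colors accounts for one move.
\end{abstract}

\section{Introduction}

\begin{ssec}
The Andrews--Curtis problem has a 4--dimensional counterpart. Given two diffeomorphic handlebodies with handles of index at most 2, can one pass from the first to the second without creating handles of higher index? Invariants suited to such questions were constructed by Bobtcheva and Messia \cite[theorem 2.14]{BM} in the framework of Hennings, Kauffman and Radford \cite{H,KR}. They color the 2--handles and the 1--handles with central elements $z$ and $w$ of a Hopf algebra $A$. The equations imposed on $z$ and $w$ need to hold only modulo the null spaces of certain pairings.

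The proof in \cite{BM} works with labeled plane diagrams. Starting from Hennings' link invariant, it checks an additional list of moves for diagrams with dotted components and derives from these a centrality theorem. It then reverses orientations by bringing the diagram to a normal form, and controls the colors of the dotted components through a second product on the center of $A$.

Several related constructions have appeared since. For $z=1$, Beliakova and De Renzi obtain the invariant in \cite{BD1} from the algebraic presentation of the category of 2--handlebodies \cite{BP}, and they treat a graded version by labeled diagrams in \cite{BD2}. Virelizier \cite{V} uses coends and allows equations modulo null spaces, for links without dotted components. The closest work is that of Beliakova, De Renzi and Faes \cite{BDF}. They extend the Reshetikhin--Turaev functor to Kirby graphs, using special presentations of tangles and the universal property of an end, and recover the invariants of \cite{BM} for which the equations hold exactly.
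\end{ssec}

\begin{ssec}
The point of the present proof is that the Reshetikhin--Turaev functor does not need to be extended. A trace function on $A$ is usually not the character of a vector space with an $A$--action, but it is always the character of a module in a different symmetric category. Modules in that category still form a ribbon category. So a 2--handle can be colored by an object, and a 1--handle by a coupon on which $w$ acts. There are then no base points and no moves of plane diagrams to check. The centrality theorem just says that a tangle gives a map of modules, and reversing an orientation means passing to the dual module. Neither the second product nor ends or coends are needed.

The symmetric category is a known one, the decorated oriented Brauer category (see \cite{IK,IKO}), and it is a relative of the category of decorated immersions used to prove centrality in \cite{KRS}. The rule for dotted components is that of \cite{K,BM}. The two short computations in \ref{pC} and \ref{pD} come from \cite{H,BM}, and lemma \ref{detour} merges three similar arguments of \cite{BM}. All of these are proved here. Our outside inputs are the standard identities in \ref{facts}, the Reshetikhin--Turaev functor (\ref{rt}), and the translation of handle moves into Kirby diagrams (\ref{moves}).

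Section 2 states the theorem, section 3 realizes traces as characters, and section 4 concerns Kirby links. Section 5 defines the invariant and contains the proof.
\end{ssec}

\section{Main Result}

\begin{ssec}
Let $A$ be a finite dimensional unimodular ribbon Hopf algebra over a field $k$. Fix a two-sided integral $\Lambda\in A$ and a right integral $\lambda\in A^*$ with $\lambda(\Lambda)=1$. In Sweedler's notation,
\begin{equation}\label{int}
\textstyle\sum\lambda(a_{(1)})\,a_{(2)}=\lambda(a)\,1\qquad(a\in A).
\end{equation}
Let $C^1=Z(A)$ be the center of $A$, and let $C^2$ be the centralizer of $\Delta(A)$ in $A\otimes A$. For $a,b\in Z(A)$, write $[a]=[b]$ if $\lambda(ac)=\lambda(bc)$ for all $c\in Z(A)$. We consider elements $z,w\in Z(A)$ such that
\begin{align}
\lambda(S(z)c)&=\lambda(zc)&&\text{for all }c\in C^1,\label{rev}\\
\lambda(zwc)&=\epsilon(c)&&\text{for all }c\in C^1,\label{can}\\
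(\lambda\otimes\lambda)\big((z\otimes z)c\big)&=
(\lambda\otimes\lambda)\big((1\otimes z)\Delta(z)c\big)&&\text{for all }c\in C^2.\label{sli}
\end{align}
\end{ssec}

\begin{ssec}
By a \emph{4--thickening} we mean an oriented 4--dimensional handlebody with one 0--handle and some 1-- and 2--handles. The identification of its spine with a given 2--complex plays no role here. A \emph{2--deformation} is a sequence of isotopies of attaching maps, handle slides, and creations or cancellations of 1--2 handle pairs.
\end{ssec}

\begin{theo}\label{main}
Let $z,w\in Z(A)$ satisfy \eqref{rev}--\eqref{sli}. Then the HKR evaluation of a Kirby link of $M$, with undotted components colored by $z$ and dotted components colored by $w$, is an invariant of the 4--thickening $M$ under 2--deformations. It depends on $z,w$ only through $[z]$. Denoting it by $\Z_{[z]}(M)$, we have
\[
\Z_{[z]}(S^2\times D^2)=\lambda(z),\qquad \Z_{[z]}(S^1\times D^3)=\epsilon(w).
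\]
\end{theo}

The HKR evaluation is recalled in \ref{labels}. In the notation of \cite{BM}, conditions \eqref{rev} and \eqref{sli} are the definition of $[z]\in\T$, and \eqref{can} says that $[zw]=[\Lambda]$. The set $\T^4$ consists of those $[z]\in\T$ which admit such a $w$ with $[S(w)]=[w]$. Thus theorem \ref{main} contains theorem 2.14 of \cite{BM}, and the assumption $[S(w)]=[w]$ is not needed.

\section{Trace functions as characters}

\begin{ssec}\label{facts}
Let $R=\sum\alpha_i\otimes\beta_i$ be the $R$--matrix and $g$ the special grouplike element of $A$, so that $S^2(a)=gag^{-1}$. Put $u=\sum S(\beta_i)\alpha_i$. The element $\theta=gu^{-1}$ is central, with $S(\theta)=\theta$ and $\Delta(\theta)=R^{21}R(\theta\otimes\theta)$. Since $A$ is unimodular and ribbon, $\lambda(gab)=\lambda(gba)$ and $\lambda(gS(a))=\lambda(ga)$ for all $a,b\in A$ \cite{R,H,KR}. Hence, for any $z\in Z(A)$, the function $t_z(a)=\lambda(gza)$ satisfies
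\begin{equation}\label{tr}
t_z(ab)=t_z(ba),\qquad t_z\circ S=t_{S(z)},\qquad t_z(ag^{-1})=\lambda(za).
\end{equation}
\end{ssec}

\begin{ssec}
Define a $k$--linear category $\B$ as follows. An object is a finite sequence of signed points, each marked with an element of $Z(A)$. A \emph{matching} between two objects is an abstract oriented 1--dimensional cobordism consisting of arcs, each of which joins two points with the same mark. The space of morphisms is the direct sum, over all matchings, of a tensor product of copies of $A$, one for each arc. We think of an arc as carrying an element of $A$.

To compose, glue the matchings and multiply the elements on each component, from left to right in the order given by its orientation. If a circle appears, with mark $z$ and product $a$, replace it by the scalar $t_z(a)$. This is well defined and associative because $t_z(ab)=t_z(ba)$.

Juxtaposition makes $\B$ a strict monoidal category with $\mathrm{End}(\one)=k$. Matchings whose arcs carry $1$ provide a symmetry $\tau$ and dualities
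\[
e_V\colon V^*\otimes V\to\one,\qquad i_V\colon\one\to V\otimes V^*,
\]
where $V^*$ is $V$ with order and signs reversed. We draw morphisms from bottom to top, and denote by $\Omega_z$ the point with mark $z$ at which arcs point down. By construction $\mathrm{End}(\Omega_z)=A$, the categorical trace on this algebra is $t_z$, and $A^{\otimes r}$ is a subalgebra of $\mathrm{End}(\Omega_z^{\otimes r})$.
\end{ssec}

\begin{ssec}
A \emph{module} is an object $V$ of $\B$ with an algebra map $A\to\mathrm{End}(V)$. Its \emph{character} $\chi_V(a)$ is the trace in $\B$ of the action of $a$. In particular $\Omega_z$ is a module with character $t_z$. Let $\M$ be the category of modules and of morphisms of $\B$ commuting with $A$. We let $a\in A$ act on tensor products by $\Delta(a)$, on $\one$ by $\epsilon(a)$, and on $V^*$ by the transpose of $S(a)$. Then $\chi_{V^*}=\chi_V\circ S$.
\end{ssec}

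\begin{prop}
$\M$ is a strict ribbon category, with duality $(e_V,i_V)$, braiding $\tau\circ R$ and twist $\theta$.
\end{prop}

\begin{proof}
The usual verification for modules in vector spaces uses only the symmetry and the duality. Namely, $e_V$ and $i_V$ commute with $A$ by the antipode axiom, and $\tau\circ R$ does so because $R\Delta(a)=\Delta^{op}(a)R$. The two hexagon axioms are the identities $(\Delta\otimes1)R=R^{13}R^{23}$ and $(1\otimes\Delta)R=R^{13}R^{12}$. The twist axioms are the properties of $\theta$ in \ref{facts}. The braiding and the twist are natural since morphisms of $\M$ commute with $A$.
\end{proof}

\begin{ssec}\label{rt}
For any strict ribbon category, and so for $\M$, there is a monoidal functor $F$ from isotopy classes of colored ribbon graphs in $\mathbb R^2\times[0,1]$ to that category (\cite{RT}, \cite[theorem I.2.5]{T}). It reads a strand of color $V$ as $V$ where it points down and as $V^*$ where it points up. It sends a crossing to the braiding or its inverse, a coupon to its color, and caps and cups running from left to right to $e_V$ and $i_V$. Consequently, in $\M$ the cap running from right to left goes to
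\[
e_V\,\tau R\,(\theta\otimes1)=e_V\,\tau\,(u\theta\otimes1)=e_V\,\tau\,(g\otimes1),
\]
and, by the zigzag identity, the cup running from right to left goes to $(1\otimes g^{-1})\,\tau\, i_V$.
\end{ssec}

\section{K--links}

\begin{ssec}\label{moves}
A Kirby link (\emph{K--link}) is a framed link in $\mathbb R^3\subset S^3$ in which the components of a 0--framed trivial sublink are dotted. A \emph{disk system} is a family of disjoint spanning disks $D_x$ for the dotted components $x$, transverse to the undotted ones. To \emph{slide} a component over another one is to replace it by its band sum with the parallel copy of the latter given by the framing.

Dotted components describe 1--handles and undotted ones describe 2--handles. In this way 4--thickenings up to 2--deformation correspond to K--links up to the following moves (see \cite[sections 5.1 and 5.4]{GS} or \cite{BP}):
\begin{itemize}
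\item[(a)] isotopy;
\item[(b)] creating or cancelling a pair $(x,y)$, where $y$ is undotted and $x$ is a dotted meridian of $y$;
\item[(c)] sliding an undotted component over another undotted one;
\item[(d)] sliding a component $s$ over a dotted one; if $s$ is dotted too, the band must avoid the interiors of the disks of some disk system.
\end{itemize}
\end{ssec}

\begin{lemma}\label{detour}
Let $x$ be a dotted component of $L$. Let $L'$ be either $L$ itself or the result of sliding a component $s$ over $x$. Then, up to isotopy, $L'$ is obtained from $L$ by creating a pair $(x',y)$, sliding undotted components over $y$, and cancelling the pair $(x,y)$. In the process $x'$ takes the place of $x$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\bunch{-.65}\ring{-1}{-.25}{x}
\end{scope}
\node at (1.1,0) {$\to$};
\begin{scope}[xshift=3cm]
\bunch{-.65}\draw (0,0) circle (.4);\node at (.4,-.55) {$y$};
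\ring{-1}{-.25}{x}\ring{1}{.25}{x'}
\end{scope}
\node at (4.8,0) {$\to$};
\begin{scope}[xshift=6.6cm]
\bunch{.65}\draw (0,0) circle (.4);\node at (-.4,-.55) {$y$};
\ring{-1}{-.25}{x}\ring{1}{.25}{x'}
\end{scope}
\node at (8.5,0) {$\to$};
\begin{scope}[xshift=9.6cm]
\bunch{.65}\ring{1}{.25}{x'}
\end{scope}
\end{tikzpicture}
\caption{The dotted circles are seen edge-on, and $s$ is perpendicular to the page.}
\label{fig1}
\end{figure}

\begin{proof}
Shorten the band by pulling $s$ along it, and work in a ball around $D_x$ and the band. Lay the strands which cross $D_x$ side by side in the page, framed by the page, and let $s$ pierce the page to the right of $x$ (figure \ref{fig1}). The slide carries $s$ to the left of $x$. Equivalently, it carries the bunch of strands, with a dotted circle around it, to the right of $s$.

Create a 0--framed circle $y$ in the page, which goes around $s$ and passes once through $x$, together with a dotted meridian $x'$ to the right of $s$. Slide the strands over $y$ within the page, the nearest one first. Each slide takes one strand out of $x$, to the other side of $y$, and into $x'$. At the end $x$ is a meridian of $y$, and cancelling them gives $L'$. For $L'=L$, do the same with $s$ omitted.
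\end{proof}

\section{Definition of the invariant}

\begin{ssec}\label{def}
Let $L$ be an oriented K--link whose undotted components are colored by modules and whose dotted components $x$ are colored by elements $w_x\in Z(A)$. Choose a disk system. Identify a thin neighborhood of each $D_x$ with a cylinder $D^2\times[0,1]$, preserving the orientation of space, so that the positive normal of $D_x$ points up and the undotted strands form a row of vertical untwisted bands. Erase $x$, and replace this row by a coupon colored by the action of $w_x$ on the corresponding tensor product of modules and duals. This action is a morphism of $\M$ because $w_x$ is central. We obtain a closed ribbon graph $\Gamma_L$, and define
\[
\val L=F(\Gamma_L)\in k.
\]
\end{ssec}

\begin{ssec}\label{labels}
Consider a diagram, with blackboard framing, of such a graph or of a tangle with such coupons. Regard the strands as running straight through the coupons. By \ref{rt}, $F$ places the following labels on the strands, whatever their colors:
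\begin{itemize}
\item the factors of $R^{\pm1}$ at a crossing, and the factors of the iterated coproduct of $w_x$ at a coupon, with $S$ applied on strands which point up;
\item $g$ at a cap and $g^{-1}$ at a cup, if it runs from right to left.
\end{itemize}
A coupon without strands gives the factor $\epsilon(w_x)$. Call the product of the labels along a component its \emph{word}. A closed component of color $V$ contributes $\chi_V$ of its word, and on an open component the word acts.

If all undotted components have color $\Omega_z$ and all dotted ones have color $w$, then $\val L$ is therefore obtained by applying $\lambda(gz\,\cdot\,)$ to every word. This is the \emph{HKR evaluation} of \cite[6.1]{BM}. (There one applies $S^{-1}$ on strands which point up, and puts $g$ at cups and $g^{-1}$ at caps running from left to right. Since $S(a)=gS^{-1}(a)g^{-1}$, both rules give the same product from each cup to the next cap.)

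We note three consequences of this description. By \eqref{tr}, closing a strand of color $\Omega_z$ clockwise by a simple arc applies $\lambda(z\,\cdot\,)$ to its word. Erasing an open strand is the same as coloring it by $\one$, and so applies $\epsilon$ to its word. Doubling an open strand of color $V$ is the same as coloring it by $V\otimes V$, and so applies $\Delta$ to its word.
\end{ssec}

\begin{lemma}\label{central}
Let $T$ be a tangle as in \ref{labels} with $r=1$ or $2$ open strands, the $i$-th running from the $i$-th top end to the $i$-th bottom end. Let $c\in A^{\otimes r}$ be the tensor formed by their words, after evaluating the closed components. Then $c\in C^r$.
\end{lemma}

\begin{proof}
Color the open strands by $\Omega_1$. Then $c=F(T)$ in $A^{\otimes r}\subset\mathrm{End}(\Omega_1^{\otimes r})$, and $F(T)$ commutes with the action of $A$, being a morphism of $\M$.
\end{proof}

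\begin{ssec}\textbf{Proof of theorem \ref{main}.}
We first show, for arbitrary colors, that
\begin{itemize}
\item[(A)] $\val L$ is independent of the choices in \ref{def}, and is an isotopy invariant.
\end{itemize}
Then we color all undotted components by $\Omega_z$, allow each dotted component its own color satisfying \eqref{can}, and show that
\begin{itemize}
\item[(B)] $\val L$ is independent of the orientations of the undotted components, and depends on $z$ only through $[z]$;
\item[(C)] $\val L$ is invariant under move (b);
\item[(D)] $\val L$ is invariant under move (c).
\end{itemize}
These statements imply the theorem. Indeed, in lemma \ref{detour} the orientation and the color of $x'$ may be chosen freely, subject to \eqref{can}. So the case $L'=L$ shows that $\val L$ does not depend on the orientations and colors of the dotted components, and the other case gives invariance under move (d). Thus $\Z_{[z]}(M)=\val L$, for any K--link $L$ of $M$, is well defined and invariant under 2--deformations. Finally, $S^2\times D^2$ is described by a 0--framed undotted unknot, of value $\lambda(z)$, and $S^1\times D^3$ by a dotted unknot, of value $\epsilon(w)$.
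\end{ssec}

\begin{ssec}\textbf{Proof of (A).}
Suppose first that one disk $D_x$ is replaced by a disk $D'$ with the same boundary, whose interior misses all disks of the system. Call this an \emph{elementary change}. The sphere $D_x\cup D'$ bounds a ball in $\mathbb R^3$. The positive normal of one disk points into this ball and that of the other points out. After an ambient isotopy the ball is therefore a box having the two disks, with their chosen rows of strands, as bottom and top. Every other disk lies inside or outside the box, so the box contains a ribbon graph $G$. It contributes $F(G)\circ w_x$ to one evaluation and $w_x\circ F(G)$ to the other. These are equal, because $F(G)$ commutes with $A$. Changing to a parallel disk and back shows also that the identification with a cylinder does not matter.

Any two disk systems $\{D_x\}$ and $\{D'_x\}$ are related by isotopy and elementary changes, by the usual innermost circle argument. Both induce the zero framing, so an isotopy supported near the dotted components makes their collars meet only along the boundary. After a small perturbation, the interiors of the two systems meet transversally in finitely many circles, which miss $L$. If there are no circles, replace each $D_x$ by $D'_x$ in turn. Otherwise choose a circle which is innermost in the second system. It bounds a disk $E$ there, and it lies in some $D_x$. Let $N\subset D_x$ be the annulus between this circle and $x$. Keeping $x$ fixed, push the disk $N\cup E$ slightly into the corner formed by $N$ and $E$. Replacing $D_x$ by the resulting disk is an elementary change, and it reduces the number of circles.

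Hence $\val L$ is well defined. An isotopy of $L$ extends to an ambient isotopy, which carries the disks along and so induces an isotopy of $\Gamma_L$. \qed
\end{ssec}

\begin{ssec}\textbf{Proof of (B).}
Cut an undotted component $y$ open, so that $\Gamma_L$ is the clockwise closure of a tangle with one strand pointing down. By lemma \ref{central} its word $c$ is central. If $y$ has color $V$, then $\val L=\chi_V(cg^{-1})$. For $V=\Omega_z$ this equals $\lambda(zc)$. So, one component at a time, $z$ can be replaced by any element of its class.

Reversing $y$ has the same effect as changing its color from $V$ to $V^*$. Indeed, the two evaluations differ only in that one has $V$ where the other has $V^{**}$. The isomorphism $g\colon V\to V^{**}$ matches their caps and cups by the formulas in \ref{rt}, and like any morphism of $\M$ it commutes with the braidings and with our coupons. By \eqref{tr} the character of $\Omega_z^*$ is $t_{S(z)}$. So after the reversal the value is $\lambda(S(z)c)$, which equals $\lambda(zc)$ by \eqref{rev}. \qed
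\end{ssec}

\begin{ssec}\label{pC}\textbf{Proof of (C).}
Let $x$ be a dotted meridian of $y$, of color $w$. Take for $D_x$ a small meridian disk and, by (B), orient $y$ so that it points down at the coupon. Cutting $y$ at this coupon and removing the coupon leaves a tangle with one open strand, whose word $c$ is central. By \eqref{can},
\[
\val L=\lambda(zwc)=\epsilon(c).
\]
By \ref{labels}, this is the value of $L$ with $x$ and $y$ erased. \qed
\end{ssec}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\begin{scope}
\draw (-.7,-.4) rectangle (.7,.4);\node at (0,0) {$T$};
\draw[->] (-.4,-.4) arc (0:-180:.35) -- (-1.1,.4) arc (180:0:.35);
\draw[->] (.4,.4) arc (180:0:.35) -- (1.1,-.4) arc (0:-180:.35);
\node[left] at (-1.1,0) {$x$};\node[right] at (1.1,0) {$y$};
\node at (0,-1.55) {$L$};
\end{scope}
\begin{scope}[xshift=5cm]
\draw (-.7,-.4) rectangle (.7,.4);\node at (0,0) {$T_2$};
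\draw[->] (-.4,-.4) arc (0:-180:.35) -- (-1.1,.4) arc (180:0:.35);
\draw[->] (-.15,-.4) arc (180:360:.275);
\draw[->] (.4,.4) arc (180:0:.35) -- (1.1,-.6)
 .. controls (1.1,-1.3) and (-1.35,-1.3) .. (-1.35,-.6)
 -- (-1.35,.4) arc (180:0:.6);
\node at (0,-1.55) {$L'$};
\end{scope}
\end{tikzpicture}
\caption{Sliding $y$ over $x$. The tangle $T_2$ is $T$ with its left strand doubled.}
\label{fig2}
\end{figure}

\begin{ssec}\label{pD}\textbf{Proof of (D).}
Let $L'$ be obtained by sliding $y$ over $x$, both undotted. Move everything outside a neighborhood of the band into a box. Then $L$ is the closure of a tangle $T$ as in figure \ref{fig2}, and the band is a flat strip joining $x$ to $y$ just below the box. By (B) we may orient both closing arcs clockwise. If $\sum a\otimes b$ is the tensor of the words of the two strands of $T$, then
\[
\val L=\textstyle\sum\lambda(za)\lambda(zb).
\]

Double the strand $x$ of $T$. Join the bottom end of its right copy to the bottom end of $y$ by a cup, and lead the top end of $y$ over a cap and down the right side of the box. This gives a tangle with two strands running from top to bottom, whose clockwise closure is $L'$. The new cup and cap run from left to right, so they carry no labels. The tensor of words is thus $c=\sum a_{(1)}\otimes a_{(2)}b$, and $c\in C^2$ by lemma \ref{central}. Using \eqref{sli} and then \eqref{int}, we obtain
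\begin{align*}
\val{L'}=(\lambda\otimes\lambda)\big((z\otimes z)c\big)
&=\textstyle\sum\lambda\big((za)_{(1)}\big)\,\lambda\big(z\,(za)_{(2)}\,b\big)\\
&=\textstyle\sum\lambda(za)\lambda(zb)=\val L.
\end{align*}
This proves (D), and with it theorem \ref{main}. \qed
\end{ssec}

\end{document}
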